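# An Einstein relation at arbitrary velocity for heavy quark dynamics in the Gribov-Zwanziger approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The drag and diffusion coefficients of a moving heavy quark (HQ) in the Gribov-Zwanziger plasma have so far been computed numerically and as independent quantities. We derive an exact relation between them, valid at every momentum, for every HQ mass and for any Lorentz invariant amplitude. For elastic scattering with classical statistics, it fixes the trace of the diffusion tensor from the drag alone. In the heavy mass limit we prove that, with Bose and Fermi statistics, the relation holds within the optimal factors $0.731$ and $1.096$ at all velocities, temperatures and values of the Gribov parameter. In a gluon plasma it survives as an inequality when arbitrary radiative processes are added. In the same limit we give a necessary and sufficient condition for the Gribov propagator to increase the energy loss. We also determine the violation of the ordinary Einstein relation in QCD at order $g^4$ by an elementary formula, accurate to 5% at all velocities.

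## I. INTRODUCTION

Nuclear collisions at RHIC and the LHC produce a short-lived quark-gluon plasma (QGP), and charm and bottom quarks are among its best probes. They are created early, their number is nearly conserved, and they relax slowly. Their motion is commonly described by a Fokker-Planck equation [1,2]. Its input is a drag coefficient $A$ and the transverse and longitudinal diffusion coefficients $B_0$ and $B_1$.

For a quark at rest, the Einstein relation ties these quantities together. For a moving quark of energy $E$, the relation $B_1=TEA$ fails beyond the leading logarithm at weak coupling [2], and it also fails at strong coupling [3]. Rajagopal, Scheihing-Hitschfeld and Wiedemann showed that a detailed balance condition on the whole distribution of momentum transfers survives [4]. Du Plessis and Scheihing-Hitschfeld computed this distribution at order $g^4$ for infinite mass [5]. The condition involves all cumulants and does not close on the drag and diffusion coefficients.

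The Gribov-Zwanziger approach [6] brings non-perturbative physics into this problem through the gluon propagator $Q^2/(Q^4+\gamma_G^4)$. Madni et al. used it to obtain the static diffusion coefficient [7]. Sumit, Mukherjee, Haque and Patra evaluated $A$, $B_0$ and $B_1$ numerically at finite momentum [8]. They reported a larger energy loss than with a Debye regulator, and estimated $\eta/s$ from $B_0$. An anisotropic extension followed [9].

In this work we show that these coefficients are not independent. Our main result is the identity (7), together with the bounds (18) and (25) that follow from it. Its closest predecessor is Ali-Haïmoud's relation between the drift and the trace of the diffusion tensor, derived for non-relativistic elastic scattering of dark matter on classical baryons [10]. We treat relativistic kinematics, quantum statistics and inelastic processes. A different relation, for energetic light quarks and involving the gluon condensate, was obtained in [11].

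Section II derives the identity, first for collisional and then for radiative processes. Section III applies it to the transport coefficients, the jet quenching parameter and the energy loss. Section IV concludes. All results are analytic.

## II. FORMALISM: DRAG AND DIFFUSION COEFFICIENTS

Consider a HQ of mass $M$ and four-momentum $P=(E,p\hat z)$ in the plasma frame, with $v=p/E$ and $\gamma=E/M$. For reactions $\mathrm{HQ}(P)+\{k_i\}\to\mathrm{HQ}(P')+\{k'_j\}$, the rate of a quantity $X$ is

$$
\langle\!\langle X\rangle\!\rangle=\frac1{2E}\sum\int d\Phi\,|\mathfrak M|^2\,\mathcal F\,X,\qquad
\mathcal F=\prod_i f(k_i)\prod_j\big[1+\epsilon f(k'_j)\big]. \tag{1}
$$

Here $d\Phi$ is the invariant phase space and $f(k)=1/(e^{\beta\cdot k}-\epsilon)$. The vector $\beta^\mu$ is the plasma four-velocity divided by $T$. For each species, $\epsilon=1,-1,0$ selects Bose, Fermi or classical statistics.

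With $\Delta=P-P'$, the drag force and the diffusion coefficients are

$$
F=pA=\langle\!\langle\Delta_z\rangle\!\rangle,\qquad B_0=\tfrac14\langle\!\langle\Delta_\perp^2\rangle\!\rangle,\qquad B_1=\tfrac12\langle\!\langle\Delta_z^2\rangle\!\rangle . \tag{2}
$$

We also use $\tau=-\Delta^2$ and the trace of the covariant diffusion tensor,

$$
\mathcal B=\tfrac12\langle\!\langle\tau\rangle\!\rangle=2B_0+B_1-\tfrac12\langle\!\langle(\Delta^0)^2\rangle\!\rangle . \tag{3}
$$

We assume that $|\mathfrak M|^2$ is a Lorentz invariant function of the particle momenta. We also assume that the integrals and their $\beta$ derivatives converge absolutely, locally uniformly in $\beta$. The $2\to2$ amplitudes of [8] meet these conditions. Parameters such as $\alpha_s$, $\gamma_G$ and the masses are held fixed in every temperature derivative, and are given their thermal values afterwards.

### A. Collisional processes

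We keep the reaction general until Eq. (9). Let $K=\sum k_i$ and $K'=\sum k'_j$, so that $\Delta=K'-K$. Let $L=\sum\epsilon f(k)\,k$, summed over all incoming and outgoing light partons. Then

$$
-\frac{\partial\ln\mathcal F}{\partial\beta^\mu}=K_\mu+L_\mu,\qquad 2\Delta\cdot K=\tau+K'^2-K^2 .
$$

The momentum loss per unit proper time, $\mathcal A^\mu=\gamma\langle\!\langle\Delta^\mu\rangle\!\rangle$, is a four-vector that depends on $\beta$ only through $\mathcal F$. Its divergence in $\beta$ is therefore

$$
-\frac{\partial\mathcal A^\mu}{\partial\beta^\mu}=\gamma(\mathcal B+R), \tag{4}
$$

where

$$
R=\big\langle\!\big\langle\tfrac12(K'^2-K^2)+\Delta\cdot L\big\rangle\!\big\rangle . \tag{5}
$$

We evaluate the left side of (4) in the HQ rest frame. There $\beta^\mu=(a,-b\hat z)$, with $a=\gamma/T$ and $b=\gamma v/T$. The mass shell condition $2P\cdot\Delta=-\tau$ gives $\mathcal A^0=-\gamma\mathcal B/M$. By rotational symmetry the spatial part is $-F_0\hat{\boldsymbol\beta}$, and the boost to the plasma frame gives $F_0=F+v\gamma\mathcal B/M$. Using $v=b/a$, we find

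$$
-\frac{\partial\mathcal A^\mu}{\partial\beta^\mu}
=\frac{\partial_a(\gamma\mathcal B)}{M}+\frac{\partial_b(b^2F_0)}{b^2}
=\frac{\partial_b(b^2F)}{b^2}+\frac{(3+a\partial_a+b\partial_b)(\gamma\mathcal B)}{aM}. \tag{6}
$$

Since $T=(a^2-b^2)^{-1/2}$, the derivatives in the variables $(v,T)$ are

$$
\partial_b=\frac T\gamma\,\partial_v+\gamma vT^2\partial_T,\qquad a\partial_a+b\partial_b=-T\partial_T .
$$

With $aM=E/T$, Eqs. (4) and (6) combine to

$$
\boxed{\;\mathcal B+\frac TE\,(T\partial_T-3)\,\mathcal B+R=\mathcal S\;} \tag{7}
$$

where $\mathcal S$ is built from the drag alone:

$$
\mathcal S=\frac{T}{\gamma^2}\Big(\frac{\partial F}{\partial v}+\frac{2F}{v}\Big)+vT^2\frac{\partial F}{\partial T}. \tag{8}
$$

No expansion in $T/M$, in the velocity or in the scattering angle has been made.

For elastic scattering, $K'^2=K^2$ and $\Delta\cdot k=-\Delta\cdot k'=\tau/2$. Writing $f=f(k)$ and $f'=f(k')$, the remainder reduces to

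$$
R=\tfrac12\big\langle\!\big\langle\epsilon\,\tau\,(f-f')\big\rangle\!\big\rangle . \tag{9}
$$

It vanishes for classical statistics. Equation (7) can then be integrated with the factor $T^{-3}e^{-E/T}$. The boundary term at $T=0$ vanishes because $\mathcal B$ increases with $T$, and we obtain

$$
\mathcal B(p,T)=E\,T^3e^{E/T}\int_0^T\frac{dT'}{T'^5}\,e^{-E/T'}\,\mathcal S(p,T'). \tag{10}
$$

In this case the drag determines $\mathcal B$ at any mass, whatever the cross section.

By the heavy mass limit we mean $M\to\infty$ at fixed $v$. The HQ then absorbs no energy in its rest frame, so $\Delta^0=v\Delta_z$ in the plasma frame, and (7) becomes

$$
\mathcal B=2B_0+\frac{B_1}{\gamma^2}=\mathcal S-R . \tag{11}
$$

At $v=0$ this is the ordinary Einstein relation. As a check at finite velocity, the leading-logarithm coefficients of [2] have $F\propto T^2\varphi(v)$ and $\mathcal B=2TF/\varphi$, where

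$$
\varphi(v)=\frac1v-\frac{1-v^2}{v^2}\operatorname{artanh}v .
$$

They satisfy $\mathcal B=\mathcal S$, because $(v^2\varphi)'=2v\operatorname{artanh}v$.

### B. Matrix elements for $2\to2$ processes

For explicit results we take the heavy mass limit, massless light partons and $N_c=3$. Let $\omega$ be the parton energy in the HQ rest frame, and let $z=\tau/4\omega^2\in[0,1]$. The cross sections for gluons ($j=g$) and for quarks and antiquarks ($j=q$), multiplied by the degeneracies $\nu_j$, are [2,7]

$$
\nu_j\frac{d\sigma_j}{d\tau}=32\pi\alpha_s^2\,C_j\,\frac{w(\tau)}{\tau^2}\,G_j(z), \tag{12}
$$

with $C_g=1$, $C_q=N_f/3$, $G_g=1-2z+2z^2$ and $G_q=1-z$. The Gribov propagator and a Debye regulator $\mu$ correspond to

$$
w_G=\frac{\tau^4}{(\tau^2+\gamma_G^4)^2},\qquad w_D=\frac{\tau^2}{(\tau+\mu^2)^2}. \tag{13}
$$

Both functions increase with $\tau$.

As in [7], the factor $\sqrt w$ multiplies the complete tree amplitude, which preserves the Ward identity. Reference [8] modifies only the $t$-channel diagram. Equation (7) and Sec. II C do not depend on this choice.

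With $N=f(1+\epsilon f)$, define

$$
\{\kappa,\tilde\kappa\}(T)=\frac{16\alpha_s^2}{3\pi}\sum_jC_j\int_0^\infty d\omega\,\omega^2N_j(\omega/T)\,\{\Lambda_j,\tilde\Lambda_j\}, \tag{14}
$$

$$
\{\Lambda_j,\tilde\Lambda_j\}=\int_0^1\frac{dz}{z}\,w(4\omega^2z)\,G_j(z)\,\{1,z\}. \tag{15}
$$

The function $\kappa$ is the static momentum diffusion coefficient.

For $w_G$, the integrals (15) are linear combinations of $m_n=\int_0^1dz\,z^{n-1}w_G(4\omega^2z)$. With $\xi=4\omega^2/\gamma_G^2$, these are

$$
\begin{aligned}
m_0&=\tfrac12\ln(1+\xi^2)-\frac{\xi^2}{2(1+\xi^2)}, &
m_1&=1-\frac{3\arctan\xi}{2\xi}+\frac1{2(1+\xi^2)},\\
m_2&=\frac12-\frac{\ln(1+\xi^2)}{\xi^2}+\frac1{2(1+\xi^2)}, &
m_3&=\frac13-\frac2{\xi^2}+\frac{5\arctan\xi}{2\xi^3}-\frac1{2\xi^2(1+\xi^2)} .
\end{aligned} \tag{16}
$$

Thus $\Lambda_q=m_0-m_1$ and $\Lambda_g=m_0-2m_1+2m_2$, in agreement with [7]. Raising each index by one gives $\tilde\Lambda_j$.

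### C. Radiative processes

For gluon emission off a single massless parton with classical statistics, Eq. (5) gives $R=\frac12\langle\!\langle K'^2\rangle\!\rangle\ge0$ at any HQ mass. The inverse reactions contribute with the opposite sign. We now show that the total is still nonnegative in the heavy mass limit.

Take any set of $n\to m$ reactions among light partons with Bose or classical statistics. We assume microreversibility: a reaction and its reverse have the same summed $|\mathfrak M|^2$.

Using $f=e^{-\beta\cdot k}(1+\epsilon f)$ and $1+f=\sum_{n\ge0}e^{-n\beta\cdot k}$ for bosons, we can write

$$
\mathcal F=\sum_Ye^{-\beta\cdot(K+Y)} .
$$

Here $Y$ runs over the combinations, with nonnegative integer coefficients, of all incoming and outgoing boson momenta. The reverse reaction has the same sum with $K\to K'$.

Put $X=K+Y$ and $X'=K'+Y$. In a given term of the sum, $-\partial/\partial\beta$ brings down $X$. The term therefore enters $R$ with the factor $\Delta\cdot X-\tau/2=\frac12(X'^2-X^2)$. In the HQ rest frame $X^0=X'^0$, so this factor equals $\frac12(|\mathbf X|^2-|\mathbf X'|^2)$.

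The transition probabilities are invariant under rotations in that frame. Averaging over rotations replaces $e^{-\beta\cdot X}$ by $e^{-aX^0}i_0(b|\mathbf X|)$, where $i_0(x)=\sinh x/x$. A reaction and its reverse together then contribute a positive measure times

$$
e^{-aX^0}\big(|\mathbf X|^2-|\mathbf X'|^2\big)\big[i_0(b|\mathbf X|)-i_0(b|\mathbf X'|)\big]. \tag{17}
$$

This is nonnegative because $i_0$ is increasing. Hence $R\ge0$, and

$$
\boxed{\;2B_0+\frac{B_1}{\gamma^2}\le\frac{T}{\gamma^2}\Big(\frac{\partial F}{\partial v}+\frac{2F}{v}\Big)+vT^2\frac{\partial F}{\partial T}\;} \tag{18}
$$

Equality holds for elastic scattering with classical statistics.

We also need a simpler consequence of pairing each reaction with its reverse, which holds for all statistics. The reverse thermal factor is $e^{-\delta}\mathcal F$, where $\delta=\beta\cdot\Delta=v\Delta_z/T$. Symmetrizing (2) gives

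$$
B_1-\frac{TF}{v}=\tfrac12\big\langle\!\big\langle\Delta_z^2\,(1-e^{-\delta})\,\ell(\delta)\big\rangle\!\big\rangle\ge0,\qquad
\ell(x)=\tfrac12\coth\frac x2-\frac1x . \tag{19}
$$

This inequality expresses the detailed balance of [4], and has the form of a thermodynamic uncertainty relation [12].

## III. RESULTS AND DISCUSSION

Throughout this section the HQ is in the heavy mass limit.

### A. Drag and diffusion coefficients for collisional processes

In the HQ rest frame, let $c$ be the direction cosine of the incoming parton, with $c=1$ for a head-on collision. These partons are thermally distributed at the temperature

$$
T_c=\frac{T}{\gamma(1-vc)} .
$$

This device is familiar from the theory of blackbody friction [13].

The rate per unit proper time is $\omega^2d\omega\,dc\,\nu_jd\sigma_j\,\mathcal F/4\pi^2$. The rest-frame momentum transfer has the component $-2\omega z$ along the incoming direction. Averaging over the azimuth around that direction gives

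$$
\overline{\Delta_z}=\frac{\tau c}{2\omega},\qquad
\overline{\Delta_z^2}=\tau\Big[\frac{1-c^2}{2}+zP_2(c)\Big],\qquad
\Delta_\perp^2=\tau-\Delta_z^2 , \tag{20}
$$

where $P_2$ is the Legendre polynomial. Passing to the plasma frame multiplies $\Delta_z$ by $\gamma$ and divides rates by $\gamma$.

The $ff'$ term drops out of the drag, because $\Delta$ is odd under $k\leftrightarrow k'$. Integrating by parts in $c$, with $\partial_cf=b\omega N$, we obtain

$$
F=\frac{3\gamma v}{8T}\int_{-1}^1dc\,(1-c^2)\,\kappa(T_c). \tag{21}
$$

This is exact for Bose and Fermi statistics. The parameters $\alpha_s$ and $\gamma_G$ keep their values at $T$ inside the integral.

Let $\bar B_0$ and $\bar B_1$ be the diffusion coefficients computed with $N(k)$ in place of $\mathcal F$. Equation (20) gives

$$
\begin{aligned}
\bar B_0&=\frac{3}{16\gamma}\int_{-1}^1dc\,\big[(1+c^2)\,\kappa(T_c)-2P_2(c)\,\tilde\kappa(T_c)\big],\\
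\bar B_1&=\frac{TF}{v}+\frac{3\gamma}{4}\int_{-1}^1dc\,P_2(c)\,\tilde\kappa(T_c).
\end{aligned} \tag{22}
$$

For classical statistics these are the exact coefficients.

For quantum statistics, note that $\Delta_z^2$ and $\Delta_\perp^2$ are even under $k\leftrightarrow k'$. In the true coefficients we may therefore replace $\mathcal F$ by

$$
\frac{f+f'}2+\epsilon ff'=\frac{N+N'}2-\frac\epsilon2(f-f')^2 . \tag{23}
$$

The same symmetrization turns (9) into the weight $+\frac\epsilon2(f-f')^2$. Hence $\mathcal B+R$ carries the weight $(N+N')/2$, and $2\bar B_0+\bar B_1/\gamma^2=\mathcal S$ exactly.

By (23), each $B_i$ lies between its value with the weight $f$ and its value $\bar B_i$ with the weight $N$. At fixed $c$, these two values have the form $\int dx\,x^2f(x)H(x)$ and $\int dx\,x^2N(x)H(x)$, where $x=\omega/T_c$. By (12) and (20), $H$ is an integral of $w(4\omega^2z)$ against a nonnegative function of $z$ and $c$. It is therefore nondecreasing in $x$.

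The ratio $f/N=1-\epsilon e^{-x}$ increases for bosons and decreases for fermions. We apply Chebyshev's integral inequality with the measure $x^2N\,dx$. The quotient $\int x^2fH/\int x^2NH$ is then at least $\int x^2f/\int x^2N$ for bosons, and at most this value for fermions. For $i=0,1$ we conclude that

$$
\frac{\zeta(3)}{\zeta(2)}\le\frac{B_i}{\bar B_i}\le1\quad\text{(gluons)},\qquad
1\le\frac{B_i}{\bar B_i}\le\frac{3\zeta(3)}{2\zeta(2)}\quad\text{(quarks)}. \tag{24}
$$

For the whole plasma this gives

$$
\boxed{\;0.731\approx\frac{\zeta(3)}{\zeta(2)}\;\le\;\frac{2B_0+B_1/\gamma^2}{\mathcal S}\;\le\;\frac{3\zeta(3)}{2\zeta(2)}\approx1.096\;} \tag{25}
$$

The bounds hold for all $v$, $T$, $\gamma_G$ and $N_f$, and for any other nondecreasing $w$. The same constants are known from the soft and hard limits of the collision kernel of a lightlike parton [14].

The gluon and quark contributions approach the respective ends of (25) as $v\to1$ at fixed $\gamma_G>0$, so the constants are optimal. To see this, note that the measure $T_c^3dc$ has total mass $2\gamma T^3$ and concentrates at $T_c\sim\gamma T$. There $\Lambda_j=2\ln\gamma+O(1)$. Both $\mathcal S$ and the part of $\mathcal B$ linear in $f$ therefore grow like $\ln\gamma$, in the ratio $\int x^2N:\int x^2f$.

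It remains to show that the $ff'$ part of $\mathcal B$ stays bounded. In the plasma frame put $y=k^0-vk_z$. Since $y\le2k^0$ and $w_G/\tau\le\gamma_G^{-2}$, that part is at most a constant times

$$
\int d^3k\,d^3k'\,ff'\,\delta(y-y')=\int dy\,\rho(y)^2 ,
$$

where $\rho$ is the density of partons in $y$. The integral of $\rho$ is finite, and $\rho\le(2\pi/v)\int dk\,kf$, so the expression is bounded as $v\to1$.

In the same limit, Eqs. (22) and (24) show that the ordinary Einstein ratio $vB_1/TF$ diverges like $\gamma^2/\ln\gamma$. Equation (25) stays uniformly valid.

We can also determine the ordinary violation in QCD itself. At order $g^4$, the screened part of the kernel and its matching term obey the ordinary Einstein relation [2,5]. The violation is therefore given by (19) with $w=1$, which is infrared finite.

For classical statistics we use (22), with $\int_0^1G_g\,dz=\frac23$, $\int_0^1G_q\,dz=\frac12$ and

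$$
\int_{-1}^1dc\,T_c^3=2\gamma T^3,\qquad \int_{-1}^1dc\,(1-c^2)\,T_c^3=\frac{2\varphi(v)T^3}{\gamma v}. \tag{26}
$$

The result is the case $r_g=r_q=1$ of

$$
B_1-\frac{TF}v=\frac{8\alpha_s^2T^3}{\pi}\Big[2\gamma^2-\frac{3\varphi(v)}v\Big]\Big(\frac23\,r_g+\frac{N_f}6\,r_q\Big). \tag{27}
$$

For quantum statistics, Eq. (27) defines $r_g$ and $r_q$. We claim that at every velocity

$$
\zeta(4)\le r_g\le\zeta(3),\qquad \tfrac34\zeta(3)\le r_q\le\tfrac78\zeta(4). \tag{28}
$$

To prove this, insert

$$
\mathcal F\,(1-e^{-\delta})=f-f'=\sum_{n\ge1}\epsilon^{n-1}\big(e^{-n\beta\cdot k}-e^{-n\beta\cdot k'}\big)
$$

into (19), and rescale the parton momenta by $1/n$ in the $n$th term. For $w=1$ the remaining integrand and measure are homogeneous of degree three. Hence $r=\sum_n\epsilon^{n-1}I(n)/n^3$, where $I(n)$ is an integral of $\ell(|\delta|/n)$ against a positive measure, normalized by $I(1)=1$.

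For $x>0$, the Langevin-type function $\ell$ is increasing and concave, with $\ell(0)=0$. It follows that $1/n\le I(n)\le1$, which proves the gluon bounds.

For quarks, note that $x^2\ell'(x)=1-(x/2)^2/\sinh^2(x/2)$ is increasing, so $\ell(x/n)$ is convex in $n$. Also $n\ell(x/n)$ is concave in $n$, because $\ell$ is concave. Thus $d(n)=1-I(n)$ and $e(n)=nI(n)-1$ are nonnegative and concave for $n\ge1$, and vanish at $n=1$.

Their ratios to $n-1$ are then nonincreasing, so $d(n)/n^3$ and $e(n)/n^4$ are nonincreasing for $n\ge2$. The alternating series

$$
r_q-\tfrac34\zeta(3)=\sum_{n\ge2}(-1)^n\frac{d(n)}{n^3},\qquad
\tfrac78\zeta(4)-r_q=\sum_{n\ge2}(-1)^n\frac{e(n)}{n^4}
$$

are therefore nonnegative, which proves (28).

For $N_f=3$, the last factor in (27) lies between $1.17$ and $1.28$. One elementary function thus gives, within 5% at all velocities, a quantity that [2,5] obtain by numerical integration.

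### B. Jet quenching parameter and $\eta/s$

Combining (18) and (19) bounds the jet quenching parameter $\hat q=4B_0$ by the drag:

$$
\hat q\le\frac{2T}{\gamma^2}\Big(\frac{\partial F}{\partial v}+\frac Fv\Big)+2vT^2\frac{\partial F}{\partial T}. \tag{29}
$$

This holds in a gluon plasma, or in one with classical statistics, for any set of collisional and radiative processes satisfying our assumptions. It becomes an equality as $v\to0$.

Reference [8] estimates the viscosity from $\eta/s=1.63\,T^3/\hat q$, following [15]. Equation (29) places a lower bound on that estimate in terms of the drag. In such a plasma, radiation cannot lower the estimate below this bound.

For comparison, strongly coupled $\mathcal N=4$ super Yang-Mills theory has [3]

$$
F=\tfrac\pi2\sqrt\lambda\,T^2\gamma v,\qquad B_0=\tfrac\pi2\sqrt\lambda\,T^3\gamma^{1/2},\qquad B_1=\gamma^2B_0 .
$$

These give $\mathcal B/\mathcal S=\gamma^{-1/2}$. They respect (18), but leave the elastic window (25) for $\gamma\gtrsim1.9$.

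### C. Collisional energy loss

In the heavy mass limit $-dE/dx=F$. We compare $F_G$ and $F_D$, computed from $w_G$ and $w_D$ at the same coupling. Define

$$
\Psi(\tau)=\int_0^\tau\frac{d\tau'}{\tau'}\,(w_G-w_D),\qquad
\mathcal L=\Psi(\infty)=\ln\frac{\mu^2}{\gamma_G^2}+\frac12 . \tag{30}
$$

The constant $\frac12$ agrees with the small-$\gamma_G$ static result of [7]. By (13), $w_G>w_D$ exactly when $\tau>\gamma_G^4/\mu^2$. So $\Psi$ first falls from zero and then rises to $\mathcal L$, and $\Psi(\tau)<\max(\mathcal L,0)$ for all $\tau>0$.

Interchanging the integrals in (14) and integrating by parts gives

$$
\kappa_G-\kappa_D=\frac{16\alpha_s^2}{3\pi}\sum_jC_j\int_0^\infty d\tau\,\Psi(\tau)\,[-h_j'(\tau)],
$$

where

$$
h_j(\tau)=\int_{\sqrt\tau/2}^\infty d\omega\,\omega^2N_j(\omega/T)\,G_j\Big(\frac{\tau}{4\omega^2}\Big).
$$

The function $h_q$ clearly decreases. For gluons, with $Q=\sqrt\tau$,

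$$
\frac{dh_g}{dQ}=-\frac{Q^2}8N_g\Big(\frac Q{2T}\Big)+\int_{Q/2}^\infty d\omega\,N_g\Big(\frac\omega T\Big)\Big(\frac{Q^3}{2\omega^2}-Q\Big).
$$

The integrand is positive only for $\omega<Q/\sqrt2$, and $N_g$ is decreasing. Therefore

$$
\frac{dh_g}{dQ}\le\Big(\frac32-\sqrt2-\frac18\Big)Q^2N_g\Big(\frac Q{2T}\Big)<0 .
$$

Both weights $-h_j'$ are thus positive. Their integrals are $h_g(0)=\pi^2T^3/3$ and $h_q(0)=\pi^2T^3/6$. We replace $\Psi$ by its upper bound and use (21) and (26). For all $T$ and $0<v<1$, this gives

$$
\boxed{\;F_G-F_D<\frac{4\pi}3\,\alpha_s^2T^2\Big(1+\frac{N_f}6\Big)\varphi(v)\,\max(\mathcal L,0)\;} \tag{31}
$$

Now let $v\to1$ and write $T_c=2\gamma T/(1+x)$. The normalized measure $(1-c^2)T_c^3\,dc$ tends to $2x\,dx/(1+x)^3$, so the relevant $T_c$ tend to infinity. The function $\Psi$ is bounded, and $h_j$ depends on $\tau$ through $\tau/T_c^2$. Dominated convergence then gives

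$$
F_G-F_D\to\frac{4\pi}3\,\alpha_s^2T^2\Big(1+\frac{N_f}6\Big)\mathcal L .
$$

We conclude that **the Gribov propagator gives less energy loss than the Debye regulator at every velocity if and only if $\mu\le e^{-1/4}\gamma_G$.** Otherwise it gives more at sufficiently high velocity, and (31) is the optimal bound on the excess.

The same limit gives $F_G$ itself. At large $\omega$, Eq. (16) yields $\Lambda_j\to\ln(4\omega^2/\gamma_G^2)-\frac32$. With the weight $\omega^2N_j$, the mean of $\ln(\omega/T_c)$ is $\frac32-\gamma_E+\zeta'(2)/\zeta(2)$, plus $\ln2$ for quarks. The mean of $\ln(1+x)$ is $\frac32$. Hence, up to terms that vanish as $v\to1$,

$$
F_G=\frac{8\pi}3\alpha_s^2T^2\Big(1+\frac{N_f}6\Big)\ln\Big(2^{\frac{N_f}{6+N_f}}\,\frac{\chi\,\gamma T}{\gamma_G}\Big),\qquad
\chi=4e^{-\frac34-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}}\approx0.600 . \tag{32}
$$

At $v\to1$, the hard thermal loop result of Braaten and Thoma [16] has this form with $\chi/\gamma_G$ replaced by $0.629\sqrt3/m_D$. The Gribov energy loss exceeds it only if $\gamma_G\lesssim0.55\,m_D$.

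Against the regulator $\mu=m_D$ used in [8], the threshold is instead $\gamma_G<e^{1/4}m_D\approx1.28\,m_D$. Between the two thresholds, the sign of the high-velocity Gribov effect depends on which perturbative baseline is chosen.

## IV. SUMMARY AND CONCLUSION

We have shown that the drag and diffusion coefficients of a moving HQ obey an exact relation, Eq. (7), for any mass and any Lorentz invariant amplitude. Unlike the ordinary Einstein relation, it includes transverse diffusion and the variation of the drag with velocity and temperature.

In the heavy mass limit, quantum statistics changes the elastic relation only within the optimal window (25). In a gluon plasma, arbitrary radiative processes leave the inequality (18) intact. For the Gribov propagator we obtained the drag at all velocities, bounds on both diffusion coefficients, and the sharp criterion (31) for an enhanced energy loss. Equation (27) is a statement about leading-order QCD and does not depend on the Gribov model.

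These results have limits. The bounds require $\gamma T\ll M$, so they do not replace finite-mass calculations for fast charm quarks. At finite mass the quantum remainder (9) is explicit, but we have not bounded it. The proof of (18) does not cover Pauli blocking. Finally, Eq. (7) does not apply to amplitudes that refer to the plasma frame, such as hard thermal loop propagators or the formation-time cut in the radiative treatment of [8]. Extending the relation to those cases is a natural next step.
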